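\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmkurz}{Kurzweil's Theorem (1955)}
\newtheorem*{thmphil}{Philipp's Theorem (1967)}
\newtheorem*{thmfay}{Fayad's Theorem (2006)}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\baselineskip=17pt

\title[Shrinking targets \& mixing]{The shrinking target property and mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A map $T$ preserving a probability measure $\mu$ on a metric space has the shrinking target property if, for all concentric balls $B_1,B_2,\ldots$ with radii tending to zero and $\sum\mu(B_n)=\infty$, almost every point $x$ satisfies
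\begin{equation*}
T^nx\in B_n\qquad\text{for infinitely many } n\in\N.
\end{equation*}
Fayad proved that mixing does not imply this property. It is shown here that the converse implication also fails. There is a Lipschitz expanding map of the circle, preserving Lebesgue measure, which is not mixing and for which the above conclusion holds for every sequence of arcs of infinite total length. In addition, the shrinking target property is shown to imply partial mixing whenever $\mu$ obeys the Lebesgue density theorem. The partial mixing constant can be arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background -- shrinking targets}

By the Borel--Cantelli lemma, infinitely many of a sequence of independent events occur almost surely as soon as their probabilities have an infinite sum. Many statements in metric Diophantine approximation say that the same is true of the visits of a deterministic orbit to a sequence of small balls.

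Throughout, a \textit{system} consists of a compact metric space $X$, a non-atomic Borel probability measure $\mu$ on $X$, and a Borel map $T:X\to X$ preserving $\mu$. Given Borel sets $B_1,B_2,\ldots$, put
\begin{equation*}
S_N(x):=\#\{1\le n\le N: T^nx\in B_n\}\qquad\text{and}\qquad E_N:=\sum_{n=1}^N\mu(B_n).
\end{equation*}
The sequence $(B_n)$ is \textit{divergent} if $E_N\to\infty$. A divergent sequence is \textit{Borel--Cantelli} if $S_N\to\infty$ almost everywhere, and \textit{strongly Borel--Cantelli} if $S_N/E_N\to1$ almost everywhere.

\begin{defin}
A system has the \textit{shrinking target property} (\textit{STP}) at $y\in X$ if every divergent sequence of balls with centre $y$ and radii tending to zero is Borel--Cantelli. It has the \textit{strong STP} at $y$ if every such sequence is strongly Borel--Cantelli. When no centre is named, the property is required at every centre.
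\end{defin}

Admitting only non-increasing radii gives the weaker \textit{monotone STP}. For translations of the torus $\T^d:=\mathbb{R}^d/\Z^d$ this was characterised by Kurzweil~\cite{Kur}.

\begin{thmkurz}
The translation of $\T^d$ by a vector $\alpha$ has the monotone STP if and only if $\alpha$ is badly approximable.
\end{thmkurz}

Monotonicity matters here, since no translation has the full STP (see \cite{Fay}). Expanding maps behave quite differently, as the following special case of a result of Philipp \cite{Phi} shows.

\begin{thmphil}
For the map $x\mapsto2x$ of $\T$ with Lebesgue measure, every divergent sequence of arcs is strongly Borel--Cantelli.
\end{thmphil}

Results of this kind have since been obtained for many hyperbolic and non-uniformly expanding systems; see for instance \cite{CK}, \cite{Dol}, \cite{Gou} and \cite{Kim}. Their proofs rest on decay of correlations, and so one is led to ask how the STP is related to mixing.

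\subsection{Background -- degrees of mixing}

A system is \textit{mixing} if $\mu(A\cap T^{-n}B)\to\mu(A)\mu(B)$ for all Borel sets $A$ and $B$. The extent to which this fails is measured by the following constant.

\begin{defin}
Let
\begin{equation*}
\kappa(T):=\inf_{A,B}\ \liminf_{n\to\infty}\ \frac{\mu(A\cap T^{-n}B)}{\mu(A)\mu(B)},
\end{equation*}
where $A$ and $B$ run over the Borel sets of positive measure. The system is \textit{partially mixing} if $\kappa(T)>0$. It is \textit{lightly mixing} if each of the individual lower limits is positive.
\end{defin}

On passing to the complement of $B$ one sees that $T$ is mixing precisely when $\kappa(T)=1$. Thus mixing implies partial mixing, which implies light mixing, and the latter is known to imply weak mixing. Partially mixing maps that are not mixing were constructed by Friedman \& Ornstein \cite{FO}.

Chernov \& Kleinbock \cite{CK} observed that a system is lightly mixing if and only if every divergent sequence composed of finitely many distinct Borel sets is Borel--Cantelli. For balls that really do shrink, Fayad \cite{Fay} proved that even mixing is not enough.

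\begin{thmfay}
There is a real analytic, volume-preserving, mixing map of $\T^3$ which does not have the monotone STP.
\end{thmfay}

Galatolo, Rousseau \& Saussol \cite{GRS} later found such examples with polynomial decay of correlations. Our subject is the opposite implication:
\begin{equation*}
\textit{Must a system with the shrinking target property be mixing?}
\end{equation*}
To our knowledge this has not been decided, even for general metric spaces. There is a reason to expect a positive answer. The radii may be made negligible outside any infinite set of times, so the STP constrains the dynamics along every subsequence, just as mixing does.

The closest negative result that we know of is due to Adams \cite{Ada}. He constructed a non-mixing map which is `uniformly sweeping out': for each fixed set of positive measure, any sufficiently large number of its iterates cover almost all of the space. That statement involves neither a metric nor targets of vanishing measure.

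\section{The main results}

\subsection{Statements of results}

Our main theorem answers the question in the negative. The example lives on the circle with its usual metric and measure, and the centres of the targets may move freely.

\begin{thm}\label{thm:main}
For every $\delta\in(0,1)$ there is a Lipschitz covering map $T:\T\to\T$ of degree two, which preserves Lebesgue measure and satisfies $2-\delta\le T'\le 2+\delta$ almost everywhere, such that
\begin{enumerate}[\upshape(i)]
\item $T$ is not mixing;
\item every divergent sequence of arcs is Borel--Cantelli for $T$.
\end{enumerate}
In particular, the STP does not imply mixing.
\end{thm}

The second theorem describes how much mixing the STP does force. We say that $\mu$ has the \textit{density property} if for every bounded Borel function $u$ and almost every $y$,
\begin{equation*}
\lim_{r\to0}\frac{1}{\mu(B(y,r))}\int_{B(y,r)}u\,d\mu=u(y).
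\end{equation*}
Every Borel probability measure on a compact subset of Euclidean space, or on a flat torus, has this property; see \cite[Corollary 2.14]{Mat}.

\begin{thm}\label{thm:partial}
Consider a system whose measure has the density property.
\begin{enumerate}[\upshape(i)]
\item If it has the STP at almost every centre, then it is partially mixing.
\item If it has the strong STP at almost every centre, then it is mixing.
\end{enumerate}
\end{thm}

By part (ii), `Borel--Cantelli' cannot be replaced by `strongly Borel--Cantelli' in Theorem~\ref{thm:main}.

\subsection{Higher dimensions}\label{sec:higher}

Write $T_d$ for the map $T\times\cdots\times T$ of $\T^d$, and call a product of $d$ arcs a \textit{box}. We shall prove Theorem~\ref{thm:main} with (ii) replaced by the following stronger statement.
\begin{equation}\label{eq:boxes}
\begin{gathered}
\textit{For each $d\ge1$, every divergent sequence of boxes}\\
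\textit{in $\T^d$ is Borel--Cantelli for $T_d$.}
\end{gathered}
\end{equation}
It follows that no lower bound on $\kappa$ can be added to Theorem~\ref{thm:partial}(i).

\begin{cor}
For every $c>0$ there is a Lipschitz, volume-preserving map of a torus which has the STP and whose constant $\kappa$ lies in $(0,c)$.
\end{cor}

Indeed, each ball in $\T^d$ contains a box of comparable volume, so $T_d$ has the STP by (\ref{eq:boxes}), and $\kappa(T_d)>0$ by Theorem~\ref{thm:partial}. Testing on sets of the form $A^d$ and $B^d$ gives $\kappa(T_d)\le\kappa(T)^d$. This tends to zero because $T$ is not mixing.

\section{Smooth systems}

An expanding circle map which preserves Lebesgue measure and has a H\"older continuous derivative is well known to be mixing. Hence `Lipschitz' cannot be improved to `$C^{1+\alpha}$' in Theorem~\ref{thm:main}. The class $C^1$ is more delicate. Quas \cite{Qua} constructed a $C^1$ expanding map that preserves Lebesgue measure and is not weakly mixing, although by Theorem~\ref{thm:partial} such a map cannot have the STP.

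We make no claim about $C^1$ maps, nor about smooth diffeomorphisms in higher dimensions. For these our results leave the following question:
\begin{equation*}
\textit{Is there a smooth volume-preserving map with the STP and $0<\kappa<1$?}
\end{equation*}

\section{Proof of Theorem~\ref{thm:main}}

The map $T$ will be conjugate to the doubling map, with a measure under which the binary digits are tosses of slightly biased coins. The biases are governed by a hidden stationary process. In Part~1 we construct this process and show that it is not mixing, but that it satisfies a uniform version of partial mixing. In Part~2 we pass to the circle.

\subsection{Proof of Theorem~\ref{thm:main} (Part 1)}

In this subsection all intervals are intervals of integers. For a measure $\nu$ on $\{-1,1\}^{\Z}$, let $\nu_d$ denote its $d$-fold product on $\Omega_d:=(\{-1,1\}^{\Z})^d$. A function on $\Omega_d$ \textit{depends only on} an interval $I$ if it is determined by the restrictions of the $d$ sequences to $I$.

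\begin{prop}\label{prop:hidden}
There is a shift-invariant probability measure $\nu$ on $\{-1,1\}^{\Z}$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item $\int y_0\,d\nu(y)=0$, and $\int y_0\,y_{4^k}\,d\nu(y)\ge 1/6$ for every $k\ge1$.
\item Let $d\ge1$ and let $A\subseteq\Omega_d$ be a Borel set with $\nu_d(A)>0$. There is a constant $C=C(A,d)$ for which the following holds. Suppose that $m\in\N$ and $R\ge1$, and that for each $n$ in some set of integers we are given a function $f_n:\Omega_d\to[0,R]$ which depends only on $[n,n+m)$ and has $\int f_n\,d\nu_d=1$. Then
\begin{equation}\label{eq:uniform}
\int_Af_n\,d\nu_d\ \ge\ \tfrac12\,3^{-d}\,\nu_d(A)
\end{equation}
for all but at most $Cm^4R^{12}$ of these $n$.
\end{enumerate}
\end{prop}

\begin{proof}
We shall partition $\Z$ at random and give each class an independent sign, as in the `divide and colour' models of \cite{Hag}. Set $h_k:=4^k$ for $k\ge0$. For $k\ge1$ and $x\in\Z$ take random variables $U_{k,x}$, $V_{k,x}$ and $Z_x$, all independent, and uniformly distributed on $[0,1]$, $\{0,1\}$ and $\{-1,1\}$ respectively. We call $x$ the \textit{site} of these variables. Let $a_k(x)$ be the almost surely unique $a\in[x,x+h_k)$ that minimises $U_{k,a}$, and define
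\begin{equation*}
\chi_k(x):=V_{k,a_k(x)}\qquad\text{and}\qquad\pi_k(x):=x+h_k\chi_k(x).
\end{equation*}
The random maps $\pi_1,\pi_2,\ldots$ of $\Z$ are independent. The bits $\chi_k(x)$ and $\chi_k(x+h_k)$ are fair and independent, so
\begin{equation}\label{eq:merge}
\PP\big(\pi_k(x)=\pi_k(x+h_k)\big)=\PP\big(\chi_k(x)=1,\ \chi_k(x+h_k)=0\big)=\tfrac14.
\end{equation}
Also, $a_k(x)\ne a_k(x+1)$ only if the least of $U_{k,x},\ldots,U_{k,x+h_k}$ is the first or the last. This has probability $2/(h_k+1)$, whence
\begin{equation}\label{eq:slow}
\PP\big(\chi_k(x)\neq\chi_k(x+1)\big)\le 1/h_k.
\end{equation}

For $0\le j\le K$ put
\begin{equation*}
\Phi_{j,K}:=\pi_{j+1}\circ\cdots\circ\pi_K\qquad\text{and}\qquad Y^K(x):=Z_{\Phi_{0,K}(x)},
\end{equation*}
where $\Phi_{K,K}$ is the identity. Each process $Y^j$ is stationary, and
\begin{equation}\label{eq:compose}
Y^K=Y^j\circ\Phi_{j,K},\qquad\text{with $Y^j$ independent of $\Phi_{j,K}$.}
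\end{equation}
Since $h_1+\cdots+h_j<2h_j$, the value $Y^j(x)$ is determined by those of the variables $Z_a$, $U_{k,a}$, $V_{k,a}$ $(k\le j)$ whose site $a$ lies in $[x,x+2h_j)$.

Say that $\Phi_{j,K}$ \textit{breaks} a finite interval $I$ if it does not act on $I$ as a translation. Apply $\pi_K,\pi_{K-1},\ldots,\pi_{j+1}$ in turn. So long as they have acted as translations, the image of $I$ is an interval of the same length whose position is independent of the next map. Hence (\ref{eq:slow}) gives
\begin{equation}\label{eq:break}
\PP(\Phi_{j,K}\text{ breaks }I)\le\sum_{k>j}\frac{\#I-1}{h_k}=\frac{\#I-1}{3h_j}.
\end{equation}
Conditionally on any $\Phi_{j,K}$ that does not break $I$, the restriction $Y^K|_I$ has the law of $Y^j|_I$, by (\ref{eq:compose}) and stationarity. So the right hand side of (\ref{eq:break}) bounds the total variation distance between the laws of $Y^K|_I$ and $Y^j|_I$. Consequently the laws of $Y^K$ converge on every finite interval. We let $\nu$ be the limit. It is shift-invariant, and the same bound holds for the distance between $\nu$ and the law of $Y^j$ on $I$.

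We now check (a). Clearly $\E\,Y^K(0)=0$, while $\E\,Y^K(0)Y^K(h_k)$ equals the probability that $\Phi_{0,K}(0)=\Phi_{0,K}(h_k)$. Let $K\ge k$. By (\ref{eq:break}), the map $\Phi_{k,K}$ translates $[0,h_k]$ with probability at least $2/3$. Given this, $\pi_k$ identifies the images of the two endpoints with probability $1/4$, by (\ref{eq:merge}). Letting $K\to\infty$ proves (a).

For (b) we must show that not too many points are identified. The next lemma says that, on average, all of the maps $\pi_k$ together destroy at most half of the entropy of a finite set.

\begin{lem}\label{lem:entropy}
Let $\Lambda\subset\Z$ be finite and non-empty, let $0\le j\le K$, and for $n\in\Lambda$ put
$M(n):=\#\{n'\in\Lambda:\Phi_{j,K}(n')=\Phi_{j,K}(n)\}$. Then
\begin{equation*}
\frac1{\#\Lambda}\sum_{n\in\Lambda}\E\log M(n)\le\frac12\log\#\Lambda.
\end{equation*}
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
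Let $\xi$ be uniformly distributed on $\Lambda$ and set $\xi_k:=\Phi_{k,K}(\xi)$, so that $\xi_K=\xi$ and $\xi_{k-1}=\pi_k(\xi_k)$. The letter $H$ denotes Shannon entropy with respect to $\xi$ alone, the maps $\pi_k$ being held fixed. Then
\begin{equation}\label{eq:telescope}
\frac1{\#\Lambda}\sum_{n\in\Lambda}\log M(n)=H(\xi)-H(\xi_j)=\sum_{k=j+1}^K\big(H(\xi_k)-H(\xi_{k-1})\big).
\end{equation}
Fix $k$ and the maps $\pi_{k+1},\ldots,\pi_K$. Write $h:=h_k$, and let $p(x)$ be the probability that $\xi_k=x$. A fibre of $\pi_k$ with more than one element is a pair $\{x,x+h\}$. Identifying this pair lowers the entropy by $\psi(p(x),p(x+h))$, where
\begin{equation*}
\psi(s,t):=(s+t)\log(s+t)-s\log s-t\log t.
\end{equation*}
By (\ref{eq:merge}), the average of $H(\xi_k)-H(\xi_{k-1})$ over $\pi_k$ is therefore
\begin{equation*}
\frac14\sum_{x\in\Z}\psi\big(p(x),p(x+h)\big)=\frac14\Big(H(\xi_k\mid\mathcal{P}_0)+H(\xi_k\mid\mathcal{P}_1)\Big).
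\end{equation*}
Here $\mathcal P_e$ is the partition of $\Z$ into the pairs $\{x,x+h\}$ with $\lfloor x/h\rfloor\equiv e\pmod 2$, and we condition on the pair that contains $\xi_k$.

That pair determines $\xi_k\bmod h$, and together with $\xi_k\bmod 2h$ it determines $\xi_k$. Moreover $\xi_k\equiv\xi\pmod{h_{k+1}}$, and $2h$ divides $h_{k+1}$. It follows that for $e=0,1$,
\begin{align*}
H(\xi_k\mid\mathcal P_e)&\le H(\xi_k\bmod 2h\mid\xi_k\bmod h)\\
&\le H(\xi\bmod h_{k+1})-H(\xi\bmod h_k).
\end{align*}
The last expression is not random, and its sum over $k$ is at most $H(\xi)=\log\#\Lambda$. Taking expectations in (\ref{eq:telescope}) proves the lemma.
\end{proof}

We return to (b). Put $\eta:=3^{-d}\nu_d(A)/14$. Choose a set $A_0\subseteq\Omega_d$, depending only on a finite non-empty interval $I_0$, such that $\nu_d(A\triangle A_0)\le\eta$. Write $L:=\#I_0$ and set
\begin{equation*}
C:=\big(24\,d^2L\,\eta^{-3}\big)^4.
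\end{equation*}
Suppose, for a contradiction, that (\ref{eq:uniform}) fails for every $n$ in a finite set $\Lambda$ with $\#\Lambda\ge Cm^4R^{12}$. Then the function $F:=(\#\Lambda)^{-1}\sum_{n\in\Lambda}f_n$ satisfies
\begin{equation}\label{eq:contra}
\int_AF\,d\nu_d<7\eta.
\end{equation}
Choose $j$ so that
\begin{equation}\label{eq:j}
dLmR/\eta\le h_j<4\,dLmR/\eta,
\end{equation}
and let $K\ge j$. Take $d$ independent copies of the whole construction. Denote the resulting maps $\Phi_{j,K}$ by $\Phi^1,\ldots,\Phi^d$, and the $\sigma$-algebra they generate by $\mathcal{F}$. Denote the resulting $d$-tuples of processes by $\mathbf Y^j$ and $\mathbf Y^K$.

An interval will be called \textit{intact} if none of $\Phi^1,\ldots,\Phi^d$ breaks it. By (\ref{eq:break}) and (\ref{eq:j}), the interval $I_0$ is intact with probability at least $1-\eta$, and each $[n,n+m)$ is intact with probability at least $1-\eta/R$. The corresponding total variation bounds give
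\begin{equation}\label{eq:close}
\PP(\mathbf Y^j\in A_0)\ge\nu_d(A)-2\eta\qquad\text{and}\qquad\E f_n(\mathbf Y^j)\ge1-\eta.
\end{equation}

Say that $n\in\Lambda$ is \textit{light} for $\Phi^i$ if at most $(\#\Lambda)^{3/4}$ elements of $\Lambda$ have the same image as $n$ under $\Phi^i$. The probability $q_n$ of this event does not depend on $i$. By Lemma~\ref{lem:entropy} and Markov's inequality, the mean of $q_n$ over $\Lambda$ is at least $1/3$. By convexity, the mean of $q_n^d$ is at least $3^{-d}$. Let $\Lambda'$ be the set of those $n\in\Lambda$ which are light for every $\Phi^i$ and for which $[n,n+m)$ is intact. Its density $\sigma:=\#\Lambda'/\#\Lambda$ is $\mathcal F$-measurable, and
\begin{equation}\label{eq:sigma}
\E\,\sigma\ge3^{-d}-\eta.
\end{equation}

Consider the random variable
\begin{equation*}
F':=\frac1{\#\Lambda}\sum_{n\in\Lambda'}f_n(\mathbf Y^K)\ \le\ F(\mathbf Y^K),
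\end{equation*}
and condition on $\mathcal F$. For $n\in\Lambda'$ the term $f_n(\mathbf Y^K)$ has the law of $f_n(\mathbf Y^j)$, so (\ref{eq:close}) gives $\E(F'\mid\mathcal F)\ge(1-\eta)\sigma$. As $m\le h_j$, this term involves, in the $i$-th copy, only variables whose site lies in $[\Phi^i(n),\Phi^i(n)+3h_j)$. The terms indexed by $n$ and $n'$ are therefore independent unless $|\Phi^i(n)-\Phi^i(n')|<3h_j$ for some $i$. Since the elements of $\Lambda'$ are light, each $n$ has at most $6dh_j(\#\Lambda)^{3/4}$ such partners $n'\in\Lambda'$. Every covariance is at most $R^2$, and so
\begin{equation*}
\operatorname{Var}(F'\mid\mathcal F)\le\frac{6dh_jR^2}{(\#\Lambda)^{1/4}}\stackrel{(\ref{eq:j})}{\le}\frac{24\,d^2LmR^3}{\eta\,(\#\Lambda)^{1/4}}\le\eta^2.
\end{equation*}
Thus $\Delta:=|F'-\E(F'\mid\mathcal F)|$ has expectation at most $\eta$. Also, as $\sigma\le1$,
\begin{equation}\label{eq:pointwise}
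\min\{F(\mathbf Y^K),1\}\ge\sigma-\eta-\Delta.
\end{equation}

When $I_0$ is intact we have $\PP(\mathbf Y^K\in A_0\mid\mathcal F)=\PP(\mathbf Y^j\in A_0)$. Hence (\ref{eq:close}) and (\ref{eq:sigma}) give
\begin{equation*}
\E\big(\sigma\,\mathbf 1_{A_0}(\mathbf Y^K)\big)\ge(3^{-d}-2\eta)(\nu_d(A)-2\eta)\ge3^{-d}\nu_d(A)-4\eta=10\eta.
\end{equation*}
Together with (\ref{eq:pointwise}) this yields
\begin{equation*}
\E\big(\mathbf 1_{A_0}(\mathbf Y^K)\min\{F(\mathbf Y^K),1\}\big)\ge8\eta.
\end{equation*}
The function $\mathbf 1_{A_0}\min\{F,1\}$ depends only on a finite interval, so we may let $K\to\infty$. We conclude that
\begin{equation*}
\int_AF\,d\nu_d\ge\int_{A_0}\min\{F,1\}\,d\nu_d-\nu_d(A_0\setminus A)\ge7\eta.
\end{equation*}
This contradicts (\ref{eq:contra}), and Proposition~\ref{prop:hidden} is proved.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (Part 2)}

Set
\begin{equation*}
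\varepsilon:=\min\{\delta/4,\,1/100\}\qquad\text{and}\qquad\theta_\pm:=(1\pm\varepsilon)/2.
\end{equation*}
Let $\Sigma$ be the space of sequences $\omega=(\omega_0,\omega_1,\ldots)$ of zeros and ones. For $y\in\{-1,1\}^\Z$, let $Q_y$ be the product measure on $\Sigma$ under which $\omega_n=1$ with probability $(1+\varepsilon y_n)/2$. With $\nu$ as in Proposition~\ref{prop:hidden}, the mixture
\begin{equation*}
Q:=\int Q_y\,d\nu(y)
\end{equation*}
is shift-invariant. Write $[w]$ for the set of sequences beginning with the finite word $w$. For each digit $a$ we have
\begin{equation}\label{eq:ratios}
\theta_-\le\frac{Q[aw]}{Q[w]}\le\theta_+\qquad\text{and}\qquad\theta_-\le\frac{Q[wa]}{Q[w]}\le\theta_+.
\end{equation}
Indeed, prescribing one more digit multiplies each $Q_y$-probability by $\theta_-$ or $\theta_+$. For the first pair of inequalities one also uses the invariance of $Q$.

We turn $Q$ into Lebesgue measure by the usual change of coordinate (compare \cite{Qua}). Let $b(\omega):=\sum_{n\ge0}\omega_n2^{-n-1}$, and let $\varphi(t):=Q\{\omega:b(\omega)\le t\}$. By (\ref{eq:ratios}), the measure $Q$ has no atoms and has full support, so $\varphi$ is an increasing homeomorphism of $[0,1]$. We regard it as a homeomorphism of $\T$ and define
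\begin{equation*}
T(x):=\varphi\big(2\varphi^{-1}(x)\big).
\end{equation*}
This is a covering map of degree two. The map $\varphi\circ b:\Sigma\to\T$ is injective off a countable set, carries $Q$ to Lebesgue measure, and intertwines the shift with $T$. So $T$ preserves Lebesgue measure and is isomorphic to the shift on $(\Sigma,Q)$.

The image of $[w]$ under $\varphi\circ b$ is a closed arc $J_w$ of length $|J_w|=Q[w]$, and $T$ maps $J_{aw}$ onto $J_w$. Every subarc of $J_a$ is, apart from its endpoints, a union of arcs $J_{aw}$ with disjoint interiors. By (\ref{eq:ratios}), the map $T$ therefore multiplies its length by a factor between $1/\theta_+$ and $1/\theta_-$. Hence $T$ is Lipschitz and $|T'-2|\le4\varepsilon\le\delta$ almost everywhere.

Next put $s_n(\omega):=2\omega_n-1$. By Proposition~\ref{prop:hidden}(a),
\begin{equation*}
\int s_0\,dQ=0\qquad\text{and}\qquad\int s_0\,s_{4^k}\,dQ=\varepsilon^2\int y_0\,y_{4^k}\,d\nu(y)\ge\frac{\varepsilon^2}6
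\end{equation*}
for all $k\ge1$. Thus $T$ is not mixing. Only the following remains to be shown.

\begin{prop}\label{prop:BC}
The map $T$ satisfies \textup{(\ref{eq:boxes})}.
\end{prop}

\begin{proof}
Every arc $J$ of positive length contains an arc $J_w$ with $w$ non-empty and $|J_w|\ge\theta_-|J|/2$. To see this, follow a nested sequence of arcs $J_w$ containing the midpoint of $J$, stop at the first one shorter than $|J|/2$, and use (\ref{eq:ratios}). It is therefore enough to treat a divergent sequence in which each box $B_n$ is either empty or of the form
\begin{equation*}
B_n=J_{w_{n,1}}\times\cdots\times J_{w_{n,d}}.
\end{equation*}
From now on $n$ runs over the indices of the non-empty boxes. Let $m_n$ be the sum of the lengths of the words $w_{n,1},\ldots,w_{n,d}$, and let $v_n$ be the volume of $B_n$, so that $\sum v_n=\infty$.

Let $\mathcal C_n\subseteq\Sigma^d$ be the event that, for each $i$, the word $w_{n,i}$ appears in the $i$-th sequence starting at position $n$. We must show that $Q^d$-almost every point lies in infinitely many $\mathcal C_n$. For $\mathbf y=(y^1,\ldots,y^d)\in\Omega_d$ put
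\begin{equation*}
Q_{\mathbf y}:=Q_{y^1}\times\cdots\times Q_{y^d}\qquad\text{and}\qquad g_n(\mathbf y):=Q_{\mathbf y}(\mathcal C_n).
\end{equation*}
Then $Q^d=\int Q_{\mathbf y}\,d\nu_d(\mathbf y)$. The function $g_n$ depends only on $[n,n+m_n)$, and
\begin{equation}\label{eq:g}
\theta_-^{m_n}\le g_n\le\theta_+^{m_n},\qquad\int g_n\,d\nu_d=v_n.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\sum_ng_n(\mathbf y)=\infty\qquad\text{for $\nu_d$-almost every $\mathbf y$.}
\end{equation}

If this is false, the sum is bounded on some Borel set $A$ with $\nu_d(A)>0$. Call $n$ \textit{exceptional} if
\begin{equation*}
\int_Ag_n\,d\nu_d<\tfrac12\,3^{-d}\,\nu_d(A)\,v_n.
\end{equation*}
For each $m$ we apply Proposition~\ref{prop:hidden}(b) to the functions $f_n:=g_n/v_n$ with $m_n=m$. By (\ref{eq:g}) we may take $R=(\theta_+/\theta_-)^m$. So at most $Cm^4(\theta_+/\theta_-)^{12m}$ of these indices are exceptional, and each of them has $v_n\le\theta_+^m$. Since $\varepsilon\le1/100$, we have $\theta_+(\theta_+/\theta_-)^{12}<2/3$. Therefore
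\begin{equation*}
\sum_{n\text{ exceptional}}v_n\le C\sum_{m=1}^\infty m^4(2/3)^m<\infty.
\end{equation*}
The sum of $v_n$ over the remaining indices is then infinite, and so $\int_A\sum_ng_n\,d\nu_d=\infty$. This contradicts the choice of $A$ and proves (\ref{eq:claim}).

For each $\mathbf y$ as in (\ref{eq:claim}), Lemma~\ref{lem:product} (see the Appendix) gives $Q_{\mathbf y}(\limsup\mathcal C_n)=1$. Integrating over $\mathbf y$ completes the proof of Proposition~\ref{prop:BC}, and with it that of Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:partial}}

We shall assemble divergent sequences from blocks, each of total measure about one, whose effective contributions are much smaller. This device goes back to Kurzweil \cite{Kur}; see also \cite{Fay} and \cite[\S4.1]{Har}. We need it in the following form.

\begin{lem}\label{lem:blocks}
Let $y\in X$, let $\beta\ge0$, and let $A$ be a Borel set with $\mu(A)>0$. Suppose that $D_1,D_2,\ldots$ are balls of positive measure, with centre $y$ and radii tending to zero, and that for each $k$
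\begin{equation}\label{eq:deficit}
\mu(A\cap T^{-n}D_k)\le(\beta+2^{-k})\,\mu(D_k)\qquad\text{for infinitely many }n.
\end{equation}
If $\beta=0$, then the STP fails at $y$. If $\beta<\mu(A)$, then the strong STP fails at $y$.
\end{lem}

\begin{proof}
Choose successively finite sets $\Lambda_k\subset\N$, each lying to the right of the previous one, where $\Lambda_k$ consists of $\lceil1/\mu(D_k)\rceil$ times satisfying (\ref{eq:deficit}). Put $B_n:=D_k$ for $n\in\Lambda_k$. For every other $n$, let $B_n$ be a ball centred at $y$ with radius at most $1/n$ and measure at most $2^{-n}$; this exists because $\mu$ has no atoms. As $1\le\#\Lambda_k\cdot\mu(D_k)\le2$, the sequence $(B_n)$ is divergent, and for all $N$
\begin{equation*}
\int_AS_N\,d\mu\le\beta E_N+\sum_{k\ge1}2\cdot2^{-k}+\sum_{n\ge1}2^{-n}=\beta E_N+3.
\end{equation*}
If $\beta=0$, then $S_N$ stays bounded at almost every point of $A$. If $S_N/E_N\to1$ almost everywhere, then Fatou's lemma gives $\mu(A)\le\beta$.
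\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
We use the standard fact that $T\times T$ is ergodic if and only if $T$ has no non-constant measurable eigenfunction \cite[Theorem 2.36]{EW}.

Suppose first that $f$ is such an eigenfunction, with $f\circ T=\zeta f$ and $|\zeta|=1$. Take distinct points $z_1$, $z_2$ in the essential range of $f$, put $r:=|z_1-z_2|/3$, and let
\begin{equation*}
A:=\{x:|f(x)-z_1|<r\},\qquad B:=\{x:|f(x)-z_2|<r\}.
\end{equation*}
Infinitely many $n$ satisfy $|\zeta^n-1|(|z_1|+r)<r$. For these $n$ we have $\mu(A\cap T^{-n}B)=0$, and hence $\mu(A\cap T^{-n}D)\le\mu(D\setminus B)$ for every ball $D$. By the density property, Lemma~\ref{lem:blocks} applies with $\beta=0$ at almost every $y\in B$. So the STP fails on a set of centres of positive measure, and neither hypothesis of the theorem is met.

We may therefore assume that $T\times T$ is ergodic for $\mu\times\mu$. Write $\kappa:=\kappa(T)$ and fix $\eta\in(0,1)$. We first find a limit of the measures carried by the graphs of $T^n$ which has a small absolutely continuous part. The reasoning is that behind Ornstein's criterion for mixing \cite{Orn}.

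There are sets $A^*$, $B^*$ of positive measure and times $n_i\to\infty$ such that
\begin{equation}\label{eq:nearinf}
\lim_{i\to\infty}\mu(A^*\cap T^{-n_i}B^*)<(\kappa+\eta)\,\mu(A^*)\mu(B^*).
\end{equation}
After passing to a subsequence, the images of $\mu$ under $x\mapsto(x,T^{n_i}x)$ converge weakly to a probability measure $\rho$ on $X\times X$. All of these measures have both marginals equal to $\mu$. Approximating indicator functions in $L^1(\mu)$ by continuous functions with values in $[0,1]$, we obtain
\begin{equation}\label{eq:rect}
\rho(A\times B)=\lim_{i\to\infty}\mu(A\cap T^{-n_i}B)\qquad\text{for all Borel sets }A,B.
\end{equation}
In particular $\rho$ is invariant under $T\times T$.

Let $\rho=\rho_a+\rho_s$ be its Lebesgue decomposition with respect to $\mu\times\mu$. The image of $\rho_a$ under $T\times T$ is absolutely continuous and is dominated by $\rho$, and hence by $\rho_a$. As it has the same total mass, it equals $\rho_a$. Ergodicity now gives $\rho_a=c\,(\mu\times\mu)$ for a constant $c$, and $c<\kappa+\eta$ by (\ref{eq:nearinf}).

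Since $\rho_s$ is singular, there is a finite union $G$ of Borel rectangles with
\begin{equation*}
(\mu\times\mu)(X^2\setminus G)+\rho_s(G)<\eta^2.
\end{equation*}
Write $G=\bigcup_l A_l\times P_l$, where the finitely many sets $P_l$ partition $X$. The measure $B\mapsto\rho_s(A_l\times B)$ is dominated by $\mu$, so it has a density $u_l$ with values in $[0,1]$. For $y\in P_l$ put $A_\eta(y):=A_l$ and $u(y):=u_l(y)$. The last inequality then reads
\begin{equation*}
\int_X\Big(1-\mu(A_\eta(y))+u(y)\Big)\,d\mu(y)<\eta^2.
\end{equation*}
Thus $\mu(A_\eta(y))>1-\eta$ and $u(y)<\eta$ for all $y$ outside a set $N_\eta$ of measure at most $\eta$. We enlarge $N_\eta$ by a null set, so that each $y\notin N_\eta$ lies in the support of $\mu$ and the density property holds at $y$ for every $u_l$. For such $y$, and for every sufficiently small ball $D$ centred at $y$, equation (\ref{eq:rect}) gives
\begin{equation}\label{eq:final}
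\lim_{i\to\infty}\mu\big(A_\eta(y)\cap T^{-n_i}D\big)\le c\,\mu(D)+\rho_s(A_\eta(y)\times D)<(\kappa+2\eta)\,\mu(D).
\end{equation}

Finally, fix $\tau\in(0,1)$ and carry out the above with $\eta=\eta_k:=\tau2^{-k-1}$ for each $k\ge1$. The points $y$ outside $\bigcup_kN_{\eta_k}$ form a set of measure at least $1/2$. For each of them, the set $A:=\bigcap_kA_{\eta_k}(y)$ has $\mu(A)>1-\tau$, and (\ref{eq:final}) provides balls $D_k$ satisfying the hypotheses of Lemma~\ref{lem:blocks} with $\beta=\kappa$.

If $\kappa=0$, the STP therefore fails at all of these centres, which proves (i). If $\kappa<1$, we choose $\tau<1-\kappa$. Then $\beta<\mu(A)$, so the strong STP fails at all of these centres, which proves (ii).
\end{proof}

\section{Appendix}

For completeness we prove the Borel--Cantelli statement for product measures that was used in Proposition~\ref{prop:BC}. The argument is the classical variance estimate, as in \cite{Phi} and \cite{CK}. It does not require the digits to be identically distributed.

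\begin{lem}\label{lem:product}
Let $P$ be a probability measure on $\Sigma^d$ under which all the digits are independent, and each digit takes either value with probability at most $\theta<1$. For each $n$ in some subset of $\N$, let $\mathcal C_n$ be the event that prescribed words $w_{n,1},\ldots,w_{n,d}$ appear, starting at position $n$, in the respective sequences. If $\sum_nP(\mathcal C_n)=\infty$, then $P(\limsup\mathcal C_n)=1$.
\end{lem}

\begin{proof}
Let $n<n'$. If each word $w_{n,i}$ has length at most $n'-n$, then $\mathcal C_n$ and $\mathcal C_{n'}$ are independent. Otherwise $\mathcal C_n$ prescribes the digits in positions $n,\ldots,n'-1$ of one of the sequences, and these digits are independent of $\mathcal C_{n'}$. In both cases
\begin{equation*}
P(\mathcal C_n\cap\mathcal C_{n'})-P(\mathcal C_n)P(\mathcal C_{n'})\le\theta^{\,n'-n}P(\mathcal C_{n'}).
\end{equation*}
Let $W_N$ count the events $\mathcal C_n$ with $n\le N$ that occur, and let $e_N$ be its mean. Summing the last inequality gives
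\begin{equation*}
\operatorname{Var}(W_N)\le\Big(1+\frac{2\theta}{1-\theta}\Big)e_N.
\end{equation*}
As $e_N\to\infty$, Chebyshev's inequality shows that $P(W_N\ge e_N/2)\to1$. The sequence $W_N$ is non-decreasing, so it tends to infinity almost surely.
\end{proof}

\end{document}
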